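# The cohomology of the spaces of irreducible and powerfree multivariate polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Betti numbers, together with their weights, of the space of irreducible complex polynomials of any degree in any number of variables. We do the same for the $s$-powerfree polynomials. The answers are explicit one-parameter deformations of the generating functions that count these polynomials over finite fields. They yield the stable Betti numbers left open by Chen and the exact range in which these are attained. The formulas also hold for $\ell$-adic cohomology in positive characteristic, and they extend to prime divisors on other varieties.

## 1. Introduction

A complex polynomial in one variable splits into linear factors, while a general polynomial in several variables does not factor at all. Up to scalars, the irreducible polynomials of degree $n$ in $r\ge2$ variables thus form a connected complex manifold $I_{r,n}$, and one may ask for its Betti numbers.

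The corresponding counting problem over a finite field is well understood. Carlitz (1963) shows that almost all multivariate polynomials are irreducible. Von zur Gathen, Viola & Ziegler (2013) obtain exact formulas and close approximations for the irreducible, absolutely irreducible, and powerfree ones. They express unique factorization as an identity between power series with a symbolic field size, solve it by Möbius inversion, and compare the degrees of the resulting terms. Hyde (2019) shows that the polynomial counting the irreducibles converges coefficientwise as $r$ grows.

Much less is known about the topology. Chen (2019) determines the homology of $I_{r,n}$ in degrees up to $2\binom{r+n-1}{r-1}-2r-2$. He also proves that the compactly supported group $H^k_c(I_{r,n};\mathbb Q)$ vanishes for $k\le 2n$, and that it is stable in $r$ for
$$k<\frac{2r}{n-1}-\frac{(n-2)(n-3)}2-1. \tag{1.1}$$
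He treats the full stable cohomology for $n\le3$ and leaves it open in general. Asvin G & O'Desky (2022) take up the unstable cohomology. They point out that Chen's range covers a vanishing proportion of the degrees and suggest that there is no simple description. They compute the class of $I_{r,n}$ in the Grothendieck ring of varieties, which gives certain alternating sums of the dimensions in question.

This paper determines the dimensions themselves, for all $r$ and $n$ and in all degrees (Theorem 4.3). We deduce the stable Betti numbers for every $n$, the exact stable range $k<2r+3n-3$ (Corollary 4.4), and the growth of the total Betti number (Corollary 4.6). Theorem 5.1 solves the same problem for powerfree polynomials, whose univariate case goes back to Arnold (1970). Torsion and cup products are not addressed.

The method of von zur Gathen, Viola & Ziegler enters twice. First, we turn unique factorization into an exact sequence of sheaves. This lifts their Möbius inversion to cohomology, with the Poincaré series of a commutative algebra $B$ replacing the reciprocal of their generating function (Theorem 3.3). Resolutions that lift inclusion–exclusion appear in Getzler (1999), Petersen (2017), and Das & Howe (2024). Ho (2021) and Randal-Williams (2024) apply commutative algebra to configuration spaces in a similar spirit.

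Second, their degree comparison shows that splitting off a linear factor is the most frequent way to be reducible. In $B$, the same inequality makes every product divisible by one fixed element. This allows us to resolve the ground field over $B$ by the construction of Golod (1962). So the inequality that gives an approximation over finite fields gives an exact formula here.

For $n\geq2$, homogenization identifies $I_{r,n}$ with the space of integral hypersurfaces of degree $n$ in $\mathbb P^r$. Section 6 replaces $\mathbb P^r$ by other varieties, including Grassmannians and K3 surfaces of Picard rank one.

## 2. Notation

We treat two settings at once.

- The ground field is $F=\mathbb C$, and cohomology has coefficients in $\Lambda=\mathbb Q$.
- The ground field is $F=\overline{\mathbb F}_p$, all varieties and maps are defined over $\mathbb F_p$, and we use étale cohomology with coefficients in $\Lambda=\mathbb Q_\ell$, where $\ell\ne p$.

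A variety $X$ is *of Tate type* if $H^*_c(X)$ has only Hodge types $(w,w)$ in the first setting, and only Frobenius eigenvalues $p^w$ in the second, with integers $w$. We call $w$ the *weight*; it is half the usual one. Let $h^{k,w}(X)$ be its multiplicity in $H^k_c(X)$, and set
$$\mathsf H(X)=\sum_{k,w}h^{k,w}(X)\,q^w\,t^{k-2w}.$$
The substitution $q=t^2$ gives $\sum_k\dim H_c^k(X)\,t^k$. In the second setting, $t=-1$ gives the number of points over $\mathbb F_q$, by the trace formula.

For $r\ge1$ and $n\ge 0$, let $P_n$ be the variety of polynomials in $F[x_1,\dots,x_r]$ of total degree exactly $n$, up to scalars. Its dimension is
$$N_n=\binom{r+n}{r}-1,$$
and we put $N_{-1}=-1$. The irreducible polynomials form an open subvariety $I_n=I_{r,n}$. It is smooth, so that $\dim H^k(I_n)=\dim H_c^{2N_n-k}(I_n)$.

The proofs of our theorems use only the following three properties.

**(P1)** The set $\mathcal P=\bigsqcup_n P_n(F)$ is the free commutative monoid on $\bigsqcup_n I_n(F)$.

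**(P2)** $P_n$ is the complement of a linear subspace $\mathbb P^{N_{n-1}}$ in $\mathbb P^{N_n}$. Multiplication extends to a morphism $\mathbb P^{N_a}\times\mathbb P^{N_b}\to\mathbb P^{N_{a+b}}$ given by a bilinear map, and the preimage of $P_{a+b}$ is $P_a\times P_b$.

**(P3)** We have $N_0=0$ and $N_1=r\geq 1$, and $N_n-N_{n-1}$ is nondecreasing for $n\ge1$.

Here $\mathbb P^{N_n}$ consists of the nonzero polynomials of degree at most $n$. The morphism in (P2) pulls $\mathcal O(1)$ back to the ample bundle $\mathcal O(1,1)$. It is therefore finite, and so is $P_a\times P_b\to P_{a+b}$.

By (P3), all differences $N_n-N_{n-1}$ with $n\geq1$ are at least $r$. Comparing two sums of $b-1$ consecutive differences gives $N_b-N_1\le N_{a+b-1}-N_a$, that is,
$$N_a+N_b\le N_{a+b-1}+r\qquad\text{for }a,b\ge1. \tag{2.1}$$
This is the degree comparison mentioned in the introduction.

By (P2), $H_c^*(P_n)$ is the subspace of $H^*(\mathbb P^{N_n})$ spanned by the powers $h^i$ of the hyperplane class with $N_{n-1}<i\le N_n$. Thus
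$$\mathsf P_n=\mathsf H(P_n)=\sum_{N_{n-1}<i\le N_n}q^i,\qquad \mathsf P=\sum_{n\ge0}\mathsf P_nz^n$$
are the symbolic counts of von zur Gathen, Viola & Ziegler. We work in $\mathbb Q[q,t][[z]]$ with the substitutions
$$\psi_k\colon (q,t,z)\mapsto\bigl(q^k,\,-(-t)^k,\,z^k\bigr),$$
which satisfy $\psi_j\psi_k=\psi_{jk}$. The Möbius function is denoted by $\mu$.

We need one tool from homological algebra. Let $A=\Lambda\oplus A_+$ be a commutative algebra with augmentation ideal $A_+$. Its *bar complex* has the terms $A_+^{\otimes m}$ and the differential
$$a_1\otimes\dots\otimes a_m\mapsto\sum_{1\le i<m}(-1)^i\,a_1\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_m .$$
The homology of this complex is $\operatorname{Tor}^A(\Lambda,\Lambda)$.

**Fact 2.1** (Barr 1968; Gerstenhaber & Schack 1987; see Loday 1998, Sections 4.2 and 4.5). *There are idempotents $\varepsilon_m\in\mathbb Q[S_m]$ for $m\ge1$, independent of $A$ and with $\varepsilon_1=1$, whose actions on the $A_+^{\otimes m}$ commute with the differential. Let $\operatorname{Har}_m(A)$ be the homology of their image, the Harrison homology.*

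*(i) If $A$ is a polynomial ring, then $\operatorname{Har}_1(A)=A_+/A_+^2$, and $\operatorname{Har}_m(A)=0$ for $m>1$.*

*(ii) $\operatorname{Tor}^A(\Lambda,\Lambda)$ is the tensor product of the exterior algebra on the $\operatorname{Har}_m(A)$ with $m$ odd and the symmetric algebra on those with $m$ even.*

*Both statements respect any grading of $A$.*

## 3. Generating functions for irreducible polynomials

Let $B_n$ be the dual of $H^*_c(P_n)$. The multiplication maps are proper, and all cohomology of $P_n$ lies in even degrees. Hence the transposed pullbacks make $B=\bigoplus_{n\geq 0} B_n$ a commutative algebra, graded by degree $n$ and by weight. For an integer $i\ge0$, we define $\delta(i)$ by
$$N_{\delta(i)-1}<i\le N_{\delta(i)}.$$

**Lemma 3.1.** *The algebra $B$ has a basis $e_0=1,e_1,e_2,\dots$, where $e_i$ has weight $i$ and degree $\delta(i)$, and*
$$e_ie_j=\begin{cases}e_{i+j}&\text{if } i+j>N_{\delta(i)+\delta(j)-1},\\ 0&\text{otherwise.}\end{cases} \tag{3.1}$$

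*Proof.* Take the basis dual to the classes $h^i/i!\in H^{2i}_c(P_{\delta(i)})$. By (P2), the pullback $H_c^*(P_{a+b})\to H_c^*(P_a\times P_b)$ is the restriction of the pullback between the projective spaces. For $N_{a+b-1}<k\le N_{a+b}$, it sends $h^k/k!$ to
$$\frac{(h_1+h_2)^k}{k!}=\sum_{i+j=k}\frac{h_1^i}{i!}\,\frac{h_2^j}{j!}.$$
If $\delta(i)=a$ and $\delta(j)=b$, then $i+j\le N_a+N_b\le N_{a+b}$. Transposing gives (3.1). ∎

The next lemma is the usual degeneration argument by weights.

**Lemma 3.2.** *Let $u\colon X\to P_n$ be an open embedding, and let*
$$0\to u_!\Lambda\to C^0\to C^1\to\cdots$$
*be a bounded exact sequence of sheaves on $P_n$. Suppose that each $C^m$ is a direct summand of a finite sum of sheaves $\nu_*\Lambda$, where $\nu$ is a finite map from a product of varieties $P_d$. Suppose also that the projectors and differentials are rational linear combinations of pullbacks along morphisms over $P_n$.*

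*Then $X$ is of Tate type, and $h^{2w+m,w}(X)$ is the dimension of the $m$th cohomology of the complex $H_c^{2w}(P_n,C^\bullet)$.*

*Proof.* The resolution gives a spectral sequence
$$E_1^{m,k}=H_c^k(P_n,C^m)\Longrightarrow H_c^{m+k}(X).$$
In the étale setting, it commutes with Frobenius. Over $\mathbb C$, it is a spectral sequence of mixed Hodge structures. Indeed, direct images, pullback morphisms, and images of projectors all lift to the derived category of mixed Hodge modules with its constructible t-structure (Saito 1990, Section 4).

By the Künneth formula, $E_1^{m,k}$ vanishes for odd $k$ and has only the weight $w$ for $k=2w$. The differentials $d_2,d_3,\dots$ change $k$ and preserve weights, so they vanish. Thus $E_2=E_\infty$, and the claim follows. ∎

We write $\mathsf I_n=\mathsf H(I_n)$ and introduce the Poincaré series
$$\mathsf T=\sum_{m,w,n}\dim\operatorname{Tor}^B_m(\Lambda,\Lambda)_{w,n}\;t^mq^wz^n,$$
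where the subscripts $w,n$ indicate weight and degree.

**Theorem 3.3.** *For $r,n\ge1$, the variety $I_n$ is of Tate type, and*
$$h^{2w+m-1,w}(I_n)=\dim\operatorname{Har}_m(B)_{w,n}.$$
*Consequently,*
$$\sum_{n\ge1}\mathsf I_nz^n=\frac1t\sum_{k\ge1}\frac{\mu(k)}k\log\psi_k(\mathsf T). \tag{3.2}$$

*Proof.* For $1\le m\le n$, let $X_m$ be the disjoint union of the products $P_{j_1}\times\dots\times P_{j_m}$ over all compositions $n=j_1+\dots+j_m$ into positive parts. Multiplication is a finite map $\nu_m\colon X_m\to P_n$. Multiplying the $i$th and $(i+1)$st entries gives a map $X_{m+1}\to X_m$ over $P_n$. The sum of the corresponding pullbacks, with signs $(-1)^i$, makes the sheaves $\nu_{m*}\Lambda$ into a complex.

The stalk of $\nu_{m*}\Lambda$ at $f\in P_n(F)$ is the space of functions on the ordered factorizations $f=f_1\cdots f_m$ into nonconstant polynomials. Consider the monoid algebra $A=\Lambda[\mathcal P]$. It is graded by $\mathcal P$, and we let $A_+$ be the span of the nonconstant elements. The complex of stalks at $f$ is then dual to the component of degree $f$ in the bar complex of $A$.

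The group $S_m$ acts on $X_m$ over $P_n$, so $\varepsilon_m$ acts on $\nu_{m*}\Lambda$ by pullback. These actions commute with the differential, since they do so on stalks. Their images form a complex $L^1\to\dots\to L^n$, where $L^1$ is the constant sheaf $\Lambda$.

By (P1), $A$ is a polynomial ring whose variables are the irreducible polynomials. Fact 2.1(i) shows that the stalk of $L^\bullet$ at a reducible $f$ is exact. At an irreducible $f$, the stalks of $L^2,L^3,\dots$ vanish. With $u\colon I_n\to P_n$, we obtain an exact sequence
$$0\to u_!\Lambda\to L^1\to L^2\to\dots\to L^n\to0 .$$

By the Künneth formula, $H_c^*(X_m)$ is dual to the part of degree $n$ in $B_+^{\otimes m}$. This identification respects the differentials. It also respects the action of $S_m$, since all classes have even cohomological degree. Hence $H_c^{2w}(P_n,L^\bullet)$ has cohomology dual to $\operatorname{Har}_\bullet(B)_{w,n}$, and Lemma 3.2 with $C^{m-1}=L^m$ proves the first claim.

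Let $c_{m,w,n}=\dim\operatorname{Har}_m(B)_{w,n}$. Fact 2.1(ii) says that
$$\mathsf T=\prod_{\substack{m\text{ odd}\\w,\,n}}(1+t^mq^wz^n)^{c_{m,w,n}}\prod_{\substack{m\text{ even}\\w,\,n}}(1-t^mq^wz^n)^{-c_{m,w,n}}. \tag{3.3}$$
Taking logarithms gives
$$\log\mathsf T=\sum_{k\geq1}\frac1k\,\psi_k\Bigl(t\sum_{n\geq 1}\mathsf I_nz^n\Bigr),$$
and Möbius inversion yields (3.2). ∎

## 4. Explicit formulas for irreducible polynomials

It remains to compute $\mathsf T$. We single out the element $x=e_r$, which is a multiple of the fundamental class of the space $P_1$ of linear polynomials.

By (3.1), for $i\geq1$ we have $xe_i\ne0$ exactly when $i>N_{\delta(i)}-r$. Thus $xB$ is spanned by $e_r$ and the $e_i$ with $N_d<i\le N_d+r$ for some $d\ge1$. With intervals denoting sets of integers, let
$$U=[1,r-1]\cup\bigcup_{d\ge2}(N_{d-1}+r,\,N_d],\qquad Z=\bigcup_{d\ge2}(N_{d-1},\,N_d-r].$$
The $e_i$ with $i\in U$ form a basis of $B_+/xB$. The $e_j$ with $j\in Z$ form a basis of the annihilator of $x$.

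We define a symmetric bilinear operation on $B_+$ by
$$e_i*e_j=\begin{cases}e_{i+j-r}&\text{if }e_ie_j\ne0,\\0&\text{otherwise.}\end{cases}$$

**Lemma 4.1.** *Let $i,j,k\ge1$.*

*(i) The element $e_i*e_j$ lies in $B_{\delta(i)+\delta(j)-1}\subseteq B_+$, and $e_ie_j=x\,(e_i*e_j)$.*

*(ii) If $j\in Z$, then $e_ie_j=0$.*

*(iii) We have $(e_i*e_j)\,e_k=e_i\,(e_j*e_k)$.*

*Proof.* Let $a=\delta(i)$, $b=\delta(j)$, and $c=\delta(k)$.

(i) We may assume $e_ie_j\neq0$. Then (3.1) and (2.1) give
$$N_{a+b-1}<i+j\le N_{a+b-1}+r.$$
Since $N_{a+b-1}-r\ge N_{a+b-2}$, we have $\delta(i+j-r)=a+b-1$. Now (3.1) shows that $xe_{i+j-r}=e_{i+j}$.

(ii) If $e_ie_j\ne0$, then $j>N_{a+b-1}-N_a\ge N_b-r$ by (2.1), so that $j\notin Z$.

(iii) We claim that
$$(e_i*e_j)\,e_k=\begin{cases}e_{i+j+k-r}&\text{if } i+j+k-r>N_{a+b+c-2},\\0&\text{otherwise.}\end{cases}$$
For $e_ie_j\ne0$, this follows from (i) and (3.1). For $e_ie_j=0$, both sides vanish, since (2.1) gives
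$$i+j+k-r\le N_{a+b-1}+N_c-r\le N_{a+b+c-2}.$$
The right-hand side of the claim is symmetric in $i,j,k$, and (iii) follows. ∎

Consider an alphabet $\mathcal A$ with letters $\alpha_i$ for $i\in U$ and $\beta_j$ for $j\in Z$. We attach to them the monomials
$$[\alpha_i]=t\,q^iz^{\delta(i)},\qquad[\beta_j]=t^2q^{j+r}z^{\delta(j)+1},$$
and extend $[\,\cdot\,]$ multiplicatively to words. The sum of the monomials of all letters is $\mathsf V=\sum_{d\ge1}\mathsf V_dz^d$, where
$$\begin{aligned}
\mathsf V_1&=t\,(q+q^2+\dots+q^{r-1}),\\
\mathsf V_d&=t\,\mathsf G_d+t^2\,\mathsf G_{d-1}\quad\text{for }d\ge2,\qquad
\mathsf G_d=\frac{q^{N_d+1}-q^{N_{d-1}+r+1}}{q-1}.
\end{aligned} \tag{4.1}$$
In particular, $\mathsf G_1=0$.

**Lemma 4.2.** *We have*
$$\mathsf T=\frac{1+t\,q^rz}{1-\mathsf V}.$$

*Proof.* We build a minimal free resolution of $\Lambda$ over $B$. The construction is Golod's, applied to the Koszul complex of the single element $x$.

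Let $K=B\oplus B\xi$ with $\xi^2=0$, $\partial B=0$, and $\partial\xi=x$, and put $[\xi]=tq^rz$. Let $W$ be the vector space with basis $\mathcal A$. The exponents of $t$, $q$, and $z$ in $[\,\cdot\,]$ define the homological degree, the weight, and the degree. We write $|\cdot|$ for the homological degree.

Define a map $\tau$ from nonempty words to $B_+K$ by
$$\tau(\alpha_i)=e_i,\qquad\tau(\beta_j)=\xi e_j,\qquad\tau(\alpha_i\alpha_j)=-\xi\,(e_i*e_j),$$
and $\tau=0$ on all other words. It lowers the homological degree by one and preserves the other two gradings. We claim that every nonempty word $v$ satisfies
$$\partial\tau(v)+\sum_{v=v'v''}(-1)^{|\tau(v')|}\,\tau(v')\,\tau(v'')=0, \tag{4.2}$$
where $v'$ and $v''$ are nonempty. There are five cases.

- For a single letter, (4.2) holds because $\partial e_i=0$, and $xe_j=0$ for $j\in Z$.
- For a longer word containing some $\beta_j$, every term vanishes by Lemma 4.1(ii).
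- For $\alpha_i\alpha_j$, it is Lemma 4.1(i).
- For $\alpha_i\alpha_j\alpha_k$, the left-hand side is $\xi\bigl((e_i*e_j)e_k-e_i(e_j*e_k)\bigr)$, which vanishes by Lemma 4.1(iii).
- For four or more letters $\alpha$, every term is zero or a multiple of $\xi^2=0$.

On the free $B$-module $Y=K\otimes\bigoplus_{l\ge0}W^{\otimes l}$, we set
$$\partial(\kappa\otimes v_1\cdots v_l)=\partial\kappa\otimes v_1\cdots v_l+(-1)^{|\kappa|}\sum_{1\le i\le l}\kappa\,\tau(v_1\cdots v_i)\otimes v_{i+1}\cdots v_l .$$
Then $\partial^2=0$ by (4.2), and $\partial Y\subseteq B_+Y$. Since $x$ and the $e_i$ with $i\in U$ generate the ideal $B_+$, we have $H_0(Y)=\Lambda$.

The empty word gives a subcomplex $K\subseteq Y$. Splitting off the last letter identifies $Y/K$ with $Y\otimes W$, with differential $\partial\otimes1$. We obtain exact sequences
$$(H(Y)\otimes W)_{m+1}\xrightarrow{\ \gamma\ }H_m(K)\to H_m(Y)\to(H(Y)\otimes W)_m\xrightarrow{\ \gamma\ }H_{m-1}(K).$$
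For a letter $v$, the connecting map $\gamma$ sends $1\otimes v$ to the class of $\tau(v)$. By the choice of $U$ and $Z$, it maps $H_0(Y)\otimes W$ isomorphically onto $(B_+/xB)\oplus H_1(K)$.

Let $m\ge1$, and assume inductively that $H_i(Y)=0$ for $0<i<m$. Then $(H(Y)\otimes W)_m=H_0(Y)\otimes W_m$, so the right-hand $\gamma$ is injective. The left-hand $\gamma$ is surjective, since it hits $H_1(K)$ and $K$ has no higher homology. Hence $H_m(Y)=0$.

Thus $Y$ is a minimal free resolution, and $\operatorname{Tor}^B(\Lambda,\Lambda)=Y/B_+Y$. This space has the basis $1\otimes v$, $\xi\otimes v$, where $v$ runs over all words. Summing their monomials proves the lemma. ∎

We fix a total order on $\mathcal A$. A *Lyndon word* is a nonempty word that is lexicographically strictly smaller than each of its nontrivial rotations. We call a word *odd* if it contains an odd number of letters $\alpha$. Let $\mathcal L$ consist of all Lyndon words and the squares of the odd Lyndon words.

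**Theorem 4.3.** *Let $r\ge1$, $n\ge2$, and $\mathsf V_d$ as in (4.1). The space $I_{r,n}$ of irreducible polynomials is of Tate type, and*
$$\mathsf I_n=\frac1t\sum_{k\mid n}\frac{\mu(k)}k\sum_{m\geq1}\frac1m\sum_{\substack{j_1+\dots+j_m=n/k\\ j_1,\dots,j_m\geq1}}\psi_k(\mathsf V_{j_1}\cdots\mathsf V_{j_m}). \tag{4.3}$$
*Equivalently, $h^{2w+m-1,w}(I_{r,n})$ is the number of words $v\in\mathcal L$ with $[v]=t^mq^wz^n$.*

*Proof.* We insert Lemma 4.2 into (3.2). Since
$$\log(1+tq^rz)=\sum_{k\geq 1}\frac{\psi_k(tq^rz)}k,$$
the numerator contributes only the term $q^rz$. Expanding $-\log(1-\mathsf V)=\sum_m\mathsf V^m/m$ gives (4.3).

Every word is uniquely a nonincreasing product of Lyndon words (Lothaire 1983, Chapter 5). Hence
$$\frac1{1-\mathsf V}=\prod_{v\text{ Lyndon}}\frac1{1-[v]}.$$
For odd $v$, we rewrite the factor as $(1+[v])/(1-[vv])$. This brings $\mathsf T$ into the form (3.3). The exponents in that form are uniquely determined by $\mathsf T$, and the second claim follows. ∎

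In the univariate case, the alphabet is empty and $\mathsf I_n=0$ for $n\ge2$, as expected. For $r=n=2$, we obtain $q^5+tq^2$. So the space of smooth conics has the rational cohomology of a 5-sphere, as is classical. Table 1 lists further values.

| $(r,n)$ | $\mathsf H(I_{r,n})$ |
|---|---|
| $(2,3)$ | $q^9+q^8+t(q^6+q^5)$ |
| $(2,4)$ | $q^{14}+q^{13}+q^{12}+t(2q^{10}+2q^9+q^8)+t^2(q^7+q^6)$ |
| $(2,5)$ | $q^{20}+\dots+q^{17}+t(q^{15}+3q^{14}+3q^{13}+q^{12})+t^2(2q^{11}+3q^{10}+q^9)+t^3(q^8+q^7)$ |
| $(2,6)$ | $q^{27}+\dots+q^{23}+t(q^{21}+2q^{20}+3q^{19}+4q^{18}+3q^{17}+q^{16})+t^2(q^{16}+4q^{15}+6q^{14}+3q^{13})+t^3(2q^{12}+4q^{11}+q^{10})+t^4(q^9+q^8)$ |
| $(3,2)$ | $q^9+q^8+q^7+t(q^4+q^3+q^2)$ |
| $(3,3)$ | $q^{19}+\dots+q^{13}+t(q^{11}+2q^{10}+3q^9+2q^8+q^7)+t^2(q^5+q^4)$ |

*Table 1. Each monomial $t^jq^w$ stands for a class of weight $w$ in $H_c^{2w+j}(I_{r,n})$.*

At $t=-1$, we have $1-\mathsf V=(1-q^rz)\,\mathsf P$ and therefore $\mathsf T=1/\mathsf P$. Then (3.2) becomes
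$$\sum_{k\geq1}\frac{\mu(k)}k\log\mathsf P(q^k,z^k),$$
the known generating function of the absolutely irreducible polynomials. In particular, the rows $(2,4)$, $(2,5)$, and $(3,3)$ specialize to the values tabulated by Asvin G & O'Desky. The row $(2,6)$ shows that this specialization loses information: its two classes of weight $16$ cancel.

We now let the number of variables grow.

**Corollary 4.4.** *For $n\ge2$, define $b_k(n)$ by*
$$\sum_{k\geq0} b_k(n)\,t^k=\frac{t^{3n-1}}n\sum_{d\mid n}\frac{(-1)^{n+n/d}\,\mu(d)}{(1-t^{2d})^{n/d}}. \tag{4.4}$$
*For all $r\ge2$, we have*
$$\dim H_c^k(I_{r,n})=\begin{cases}b_k(n)&\text{if }k<2r+3n-3,\\ b_k(n)-1&\text{if }k=2r+3n-3.\end{cases}$$
*If $n\ge3$, then $H_c^k(I_{r,n})=0$ for $k\le3n$. If also $r\geq3$, then $\dim H_c^{3n+1}(I_{r,n})=1$.*

*Proof.* Define $\mathsf T_\infty$ by $\mathsf T_\infty^{-1}=1-tzq/(1-q)$. With $\mathsf T_\infty$ in place of $\mathsf T$, the coefficient of $z^n$ in (3.2) becomes (4.4) at $q=t^2$.

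Call $2w+m-3n$ the *excess* of the monomial $t^mq^wz^n$. It is additive, and $\psi_k$ multiplies it by $k$. The monomial $tq^iz$ has excess $2i-2$. For $d\geq2$, all exponents of $q$ in $\mathsf G_d$ are at least $dr+1$. So the monomials of $t\mathsf G_dz^d$ and $t^2\mathsf G_dz^{d+1}$ have excess at least
$$d(2r-3)+1\ge4r-5>2r-2.$$

All monomials involved thus have nonnegative excess, and we may compute modulo those of excess greater than $2r-2$. Lemma 4.2 gives
$$\mathsf T^{-1}\equiv(1-\mathsf V_1z)(1-tq^rz)\equiv\mathsf T_\infty^{-1}+t^2q^{r+1}z^2,$$
and hence
$$\log\mathsf T-\log\mathsf T_\infty\equiv-\frac{t^2q^{r+1}z^2}{1-tqz}=-\sum_{n\ge2}t^nq^{r+n-1}z^n .$$
The images of this difference under $\psi_2,\psi_3,\dots$ are congruent to zero. A monomial of degree $n$ and excess $e$ contributes in (3.2) to cohomological degree $3n-1+e$. This proves the first claim.

For $n\ge3$, we have $\sum_{d\mid n}(-1)^{n/d}\mu(d)=0$, so that the series (4.4) begins with $t^{3n+1}$. The remaining claims follow. ∎

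The range (1.1) shrinks as $n$ increases, whereas the true stable range of the Betti numbers grows with $n$.

**Remark 4.5.** For $n=2$, formula (4.4) gives Chen's series $t^5/((1-t^2)(1-t^4))$. It differs from the arXiv version of his paper in two places.

For $n=3$, it gives $t^{10}/((1-t^2)^2(1-t^6))$. This agrees with his description of the stable cohomology as a quotient of two spaces of invariants, but his displayed series lacks one factor $1-t^2$ in the denominator.

For $n=4$, we find $b_{11}(4)=0$, where he reports $1$. Our value can be checked with his stratification by factorization type. For large $r$, the group in question is $H_c^{10}$ of the reducible locus. The type $2+1+1$ has cohomology only in odd degrees, and the type $3+1$ only in degrees at least $12$. The classes of type $1+1+1+1$ map injectively to those of type $2+1+1$, by the transfer argument he uses for $n=3$. For the type $2+2$, the only candidate is the square of the class in degree $5$. It is not invariant under exchanging the factors, because $5$ is odd.

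In the other direction, we fix $r$ and let the degree grow.

**Corollary 4.6.** *Let $r\ge2$, and let $\rho\in(0,1)$ be the solution of $v(\rho)=1$, where*
$$v(z)=(r-1)z+(1+z)\sum_{d\ge2}\Bigl(\binom{r+d-1}{r-1}-r\Bigr)z^d.$$
*Then the sum of the Betti numbers of $I_{r,n}$ is asymptotic to $\rho^{-n}/n$ as $n\to\infty$.*

*Proof.* The sum is $\mathsf I_n$ at $q=t=1$, and $v$ is $\mathsf V$ at $q=t=1$. The series $v$ has nonnegative coefficients and a positive linear one. It converges for $|z|<1$ and is unbounded on $(0,1)$. So $\rho$ exists, is a simple zero of $1-v$, and is its only zero with $|z|\le\rho$.

The term $k=1$ of (4.3) is the coefficient of $z^n$ in $-\log(1-v)$. It therefore equals $\rho^{-n}/n+O(\rho_1^{-n})$ for some $\rho_1>\rho$. Each term with $k\ge2$ is bounded in absolute value by the coefficient of $z^{n/k}$ in the same series. Together, these terms are $O(n\rho^{-n/2})$. ∎

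For plane curves, $1/\rho\approx2.521$ is the real root of $y^3-3y^2+2y-2$. The estimate for $n=6$ is about $42.8$, and the exact value from Table 1 is $42$.

## 5. Powerfree polynomials

Let $s\ge2$. We denote by $S_{n,s}\subseteq P_n$ the open subvariety of *$s$-powerfree* polynomials, in which every irreducible factor has multiplicity less than $s$. Over a finite field, they are counted by $\mathsf P(q,z)/\mathsf P(q,z^s)$; see von zur Gathen, Viola & Ziegler (2013). In cohomology, $\mathsf T$ again takes the place of $1/\mathsf P$.

**Theorem 5.1.** *For $r\ge1$ and $s\ge2$, the varieties $S_{n,s}$ are of Tate type, and*
$$\sum_{n\ge0}\mathsf H(S_{n,s})\,z^n=\mathsf P(q,z)\cdot\frac{1+t\,q^rz^s}{1-\mathsf V(q,t,z^s)}.$$

*Proof.* For $m\ge0$, let $X_m$ be the disjoint union of the products $P_{j_0}\times\dots\times P_{j_m}$ with $j_0\ge0$, $j_1,\dots,j_m\ge1$, and $j_0+s(j_1+\dots+j_m)=n$. The map
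$$\nu_m\colon X_m\to P_n,\qquad(g,f_1,\dots,f_m)\mapsto g\,(f_1\cdots f_m)^s,$$
is finite. There are $m+1$ maps $X_{m+1}\to X_m$ over $P_n$. The first replaces $g,f_1$ by $gf_1^s$, and the others multiply two neighbors $f_i,f_{i+1}$. The alternating sum of their pullbacks makes $C^m=\nu_{m*}\Lambda$ into a complex.

Let $A=\Lambda[\mathcal P]$, and let $M$ be a second copy of $A$ on which $f\in\mathcal P$ acts by multiplication with $f^s$. The stalks of $C^\bullet$ are dual to the graded components of the complex $M\otimes A_+^{\otimes\bullet}$, which computes $\operatorname{Tor}^A(M,\Lambda)$. By (P1), $M$ is free over $A$, with the $s$-powerfree polynomials as a basis. So the stalk is exact at every polynomial that is not $s$-powerfree. At an $s$-powerfree one, only $C^0=\Lambda$ has a nonzero stalk. Hence $C^\bullet$ resolves $u_!\Lambda$ for $u\colon S_{n,s}\to P_n$.

By Lemma 3.2, the numbers $h^{2w+m,w}(S_{n,s})$ are given by the homology of the corresponding complex $B\otimes B_+^{\otimes\bullet}$, in which the degrees of the factors $B_+$ are multiplied by $s$. The first term of its differential involves the map $B_d\to B_{sd}$ induced by $f\mapsto f^s$, where $d\geq1$. This map preserves weights. The weights in $B_d$ are at most $N_d$, while those in $B_{sd}$ exceed $N_{sd-1}\ge N_d$. So the map is zero.

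The complex is therefore the tensor product of $B$ with the bar complex of $B$. Its homology has the generating function $\mathsf P(q,z)\,\mathsf T(q,t,z^s)$, and Lemma 4.2 completes the proof. ∎

For $r=1$ and $n\ge s$, this gives $\mathsf H(S_{n,s})=q^n+tq^{n-s+1}$. Thus $S_{n,s}$ has the rational cohomology of a sphere of dimension $2s-3$, in agreement with Arnold (1970).

## 6. Prime divisors on other varieties

Let $X$ be a normal complex projective variety whose divisor class group is generated by an ample line bundle $L$ with $h^0(L)\ge2$. Examples are Grassmannians, smooth complete intersections of dimension at least three, and K3 surfaces of Picard rank one.

**Theorem 6.1.** *Set $N_n=h^0(L^{\otimes n})-1$ and $r=N_1$. For $n\ge2$, the space $I_n$ of prime divisors in $|L^{\otimes n}|$ is of Tate type, and $\mathsf H(I_n)$ is given by (4.1) and (4.3). In particular, its Betti numbers depend only on the Hilbert function of $L$.*

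*Proof.* Every nonzero effective divisor lies in $|L^{\otimes n}|$ for a unique $n\ge1$. Fix $D\in|L|$, which is necessarily prime. Let $P_n$ consist of the divisors in $|L^{\otimes n}|$ that do not contain $D$. For $n\ge2$, it contains all prime divisors of that system.

Property (P1) is the decomposition of a divisor into prime divisors. The complement of $P_n$ is the linear subspace $D+|L^{\otimes(n-1)}|$, and a sum contains $D$ only if one of its summands does. This gives (P2).

The difference $N_n-N_{n-1}$ is the dimension of the image of $H^0(X,L^{\otimes n})$ in $H^0(D,L^{\otimes n})$. Since $h^0(L)\geq2$, some section of $L$ does not vanish identically on the integral variety $D$. Multiplication by it embeds each of these images into the next one, which gives (P3).

The proof of Theorem 4.3 uses only (P1)–(P3), so it applies. ∎

For instance, the integral curves on a K3 surface of genus $g$ and Picard rank one are covered by $r=g$ and $N_n=(g-1)n^2+1$ for $n\ge1$.
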